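# Bounding Quantum Violations of the Equivalence Principle with Atomic Clocks

Claude

*Autonomous unpublished manuscript*

**Abstract**

A quantum violation of the equivalence principle (qVEP) would give atoms in a superposition of energy eigenstates a spread of free-fall accelerations. It is generally held that such violations must be sought with separate experiments on superpositions. We show that, in the standard mass-operator test theory, transition frequencies at three gravitational potentials already control them. An exact sum rule gives the norm of the state-dependent violation for any finite number of levels, and with it a sharp bound on the spread in every state.

We apply the result to published clock comparisons. For the off-diagonal qVEP parameter of Cesium we find $|r|<2.8\times10^{-14}$ if the Strontium reference has no such violation. With all clock species allowed to violate the principle, and with one stated assumption about a published error bar, we find $|r|<3.4\times10^{-13}$ for $^{87}$Rb. This improves on the atom-interferometric limit for the same two states by five orders of magnitude. In the same theory the observable spread for the Cesium and Strontium clock states is at least 800 times smaller than the one predicted by Adunas, Rodriguez-Milla and Ahluwalia.

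## I. Introduction

The universality of free fall is known with very different accuracies for different kinds of test body. Titanium and Platinum masses in orbit fall alike to $(-1.5\pm2.7)\times10^{-15}$ [1]. Two Rubidium isotopes, each in an energy eigenstate, fall alike to a few parts in $10^{12}$ [2]. Much less is known about superpositions of eigenstates.

Adunas, Rodriguez-Milla and Ahluwalia [3] argued that superpositions should behave differently. Take an atom of mass $m$ in the "flavor" state $\cos\xi\,|1\rangle+\sin\xi\,|2\rangle$, with the two levels split by an energy $\delta$. They identified its fractional energy uncertainty with a fractional spread in acceleration,

$$
\frac{\Delta a}{g}=|\sin2\xi|\,\frac{\delta}{2mc^2}. \tag{1}
$$

Zych and Brukner [4] later supplied a dynamical framework, in which the rest, inertial and gravitational masses are operators on the internal states:

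$$
H=M_rc^2+\frac{P^2}{2M_i}+M_g\,\phi . \tag{2}
$$

Here $\phi$ is the Newtonian potential. Rosi et al. [5] tested Eq. (2) with $M_r=M_i=M$, which expresses local Lorentz invariance. We adopt the same model and write

$$
M_g=M+mR ,
$$

with $R$ Hermitian and dimensionless. To lowest order the acceleration operator is $-g(1+R)$. The diagonal elements of $R$ describe classical violations, and the off-diagonal element $r=R_{12}$ is the quantum one. For the $m_F=0$ hyperfine states of $^{87}$Rb, Ref. [5] reported

$$
|r|\lesssim5\times10^{-8}. \tag{3}
$$

We know of no stronger published limit. Further searches have been proposed with trapped spins [6] and torsion balances [7].

The *diagonal* elements have long been tied to the gravitational redshift by energy conservation [8]. Closest to the present work, Matsui [9] has recently studied a static off-diagonal coupling between two levels. He found that fast internal evolution suppresses the first-order interferometer signal, and that level repulsion produces a level-dependent force at second order.

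Here we show that level repulsion allows a complete test. Section II derives the sum rule, Section III bounds the spread that builds up during a fall, and Section IV turns to the data.

## II. Limits on Quantum Violations: A Sum Rule for Three Potentials

Let an atom move slowly with speed $v$. To the order of the test theory, its internal motion is generated by

$$
M_rc^2-\tfrac12v^2M_i+\phi M_g=Mc^2\left(1+\frac{\phi}{c^2}-\frac{v^2}{2c^2}\right)+m\phi R . \tag{4}
$$

The bracket is the usual time dilation. Per unit proper time, and to the same order, the internal Hamiltonian is therefore

$$
h(u)=A+u\,mc^2R,\qquad u=\frac{\phi-\phi_0}{c^2}. \tag{5}
$$

Here $\phi_0$ is the mean potential of the laboratory and $A$ is the internal Hamiltonian there. The eigenstates of $A$ are the states that experimenters prepare. Any constant potential due to distant matter is absorbed in $A$, so nothing below depends on the zero of $\phi$.

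Suppose first that there are $n$ levels $E_k(u)$, possibly degenerate. From the transition energies alone we form

$$
S(u)=\frac1n\sum_{j<k}\big[E_j(u)-E_k(u)\big]^2 .
$$

Let a circle denote the traceless part of an operator. Take three potentials $u_1<u_2<u_3$, and put $\lambda=(u_3-u_2)/(u_3-u_1)$. Our central result is the exact relation

$$
\boxed{\ \operatorname{Tr}(R^\circ)^2=\frac{\lambda S(u_1)+(1-\lambda)S(u_3)-S(u_2)}{(mc^2)^2\,(u_2-u_1)(u_3-u_2)}\ } \tag{6}
$$

To prove it, note that $\sum_{j<k}(E_j-E_k)^2=n\sum_kE_k^2-(\sum_kE_k)^2$. Hence

$$
S(u)=\operatorname{Tr}\big(h(u)^\circ\big)^2=\operatorname{Tr}(A^\circ)^2+2u\,mc^2\operatorname{Tr}(A^\circ R^\circ)+u^2(mc^2)^2\operatorname{Tr}(R^\circ)^2 .
$$

The combination in the numerator of Eq. (6) removes the constant and linear terms. It turns $u^2$ into $(u_2-u_1)(u_3-u_2)$, which completes the proof.

The left side of Eq. (6) is the sum of the squared moduli of all elements of $R^\circ$, so no element can hide behind another. *If the transition frequencies are the same at three potentials, then $R$ is a multiple of the identity, and every state of the atom falls alike.* The remaining multiple is fixed by one ordinary Eötvös experiment.

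Ref. [4] showed that equality of the diagonal elements does not imply equality of the mass operators. That remains true, but a clock carried through a finite range of potential measures more than diagonal elements. The qualitative reason is the theorem of Motzkin and Taussky [10] that Hermitian matrices commute if the eigenvalues of their pencil are linear. Equation (6) is an elementary quantitative counterpart that needs only three points.

We now allow for experimental error. In any state,

$$
\left(\frac{\Delta a}{g}\right)^2=\operatorname{Var}R\le\frac{(R_{\max}-R_{\min})^2}{4}\le\frac12\operatorname{Tr}(R^\circ)^2 ,
$$

where $R_{\max}$ and $R_{\min}$ are the extreme eigenvalues of $R$. Suppose that, at all three potentials, every transition frequency lies within a factor $1\pm\epsilon$ of a reference value. Let $S_0$ be the value of $S$ formed from the reference values. The numerator in Eq. (6) is then at most $[(1+\epsilon)^2-(1-\epsilon)^2]S_0=4\epsilon S_0$. Therefore, *for every state,*

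$$
\frac{\Delta a}{g}\le\frac{1}{mc^2}\sqrt{\frac{2\epsilon S_0}{(u_2-u_1)(u_3-u_2)}} . \tag{7}
$$

The constant cannot be improved. Take two levels, so that $S_0=\delta^2/2$, and the potentials $-w,0,w$. Choose

$$
A=\tfrac12(1-\epsilon)\,\delta\,\sigma_z,\qquad R=\frac{\sqrt\epsilon\,\delta}{mc^2w}\,\sigma_x .
$$

The splitting is $(1-\epsilon)\delta$ at $u=0$ and $(1+\epsilon)\delta$ at $u=\pm w$. An eigenstate of $A$ attains equality in Eq. (7). The example also shows that two potentials do not suffice, since the spectra at $\pm w$ agree however large $R$ is.

The strength of Eq. (7) lies in the prefactor $\delta/mc^2$, which is about $3\times10^{-16}$ for the hyperfine clocks of Cesium and Rubidium. The ratio that makes the effect in Eq. (1) so small is what makes clocks so sensitive.

Local Lorentz invariance is not essential. Choose three states of motion with a common value of $\phi-v^2/2$. The left side of Eq. (4) is then a fixed operator plus $\phi\,(M_g-M_i)$. Equation (6) follows again, with $mR=M_g-M_i$ and no condition on $M_r$.

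Nor is the rigidity an artifact of finitely many levels. *Let $\operatorname{Tr}e^{-\beta A}$ be finite for all $\beta>0$, and let $R$ be bounded. If the spectra at three potentials, with multiplicities, differ only by overall shifts, then $R$ is a multiple of the identity.*

To see this, put $B=mc^2R$ and $F(u)=\ln\operatorname{Tr}e^{-\beta h(u)}$. Let $p_j$ be the Gibbs weights, and let $b=\sum_jp_jB_{jj}$ in the eigenbasis of $h(u)$. Duhamel's formula gives (cf. Ref. [11])

$$
F''(u)=\beta^2\sum_{j,k}|B_{jk}-b\,\delta_{jk}|^2\int_0^1p_j^{\,t}p_k^{1-t}\,dt . \tag{8}
$$

Each integral is positive and at most $(p_j+p_k)/2$, so $0\le F''\le\beta^2\|B\|^2$. It follows that

$$
0\le\lambda F(u_1)+(1-\lambda)F(u_3)-F(u_2)\le\tfrac12\beta^2\|B\|^2(u_2-u_1)(u_3-u_2).
$$

By hypothesis the middle expression is $\beta$ times a constant built from the shifts. Letting $\beta\to0$ shows that the constant is zero. The convex function $F$ is thus linear on $[u_1,u_3]$, and Eq. (8) forces $B$ to be $b$ times the identity.

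Boundedness cannot simply be dropped. For a harmonic oscillator with $R$ proportional to the coordinate, all levels move together.

For two levels, Eq. (5) gives the exact splitting

$$
\delta(u)^2=\delta^2\big[(1+\alpha u)^2+2\kappa u^2\big],\qquad
\alpha=(R_{22}-R_{11})\frac{mc^2}{\delta},\qquad
\kappa=2\left(\frac{|r|\,mc^2}{\delta}\right)^2 . \tag{9}
$$

When the shifts are small, the anomalous fractional frequency of the clock is

$$
y(u)=\alpha u+\kappa u^2 . \tag{10}
$$

The coefficient $\alpha$ is the familiar redshift parameter. The quantum violation appears as the curvature $\kappa$, whatever the phase of $r$.

Higher levels can be controlled by a standard residual estimate [12]. Split $h(u)$ into the block $h_P$ of the pair and the block $h_Q$ of the other levels. Let the spectrum of $h_Q$ lie at least $G$ above that of $h_P$, and let the coupling block have norm $K=|u|\,mc^2r_{\rm out}$. From $2Kxz\le(K^2/G)x^2+Gz^2$ we obtain

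$$
h\ge(h_P-K^2/G)\oplus(h_Q-G).
$$

By the min–max principle, each of the two lowest levels lies between its value in $h_P$ and that value less $K^2/G$. The splitting therefore changes by no more than an added $|r|^2=(\delta/2G)\,r_{\rm out}^2$ would change it in Eq. (10).

If $R$ conserves $m_F$, the nearest such level in Rubidium has $G=1.56$ eV. Then $r_{\rm out}$ would have to be some 300 times our limit on $|r|$ before it mattered.

## III. Limits on Quantum Violations: The Free Fall of Flavor States

Equation (7) bounds the instantaneous spread. An experiment sees the velocity gained over a time $T$, and for this quantity more can be said. We use the leading-order form of Eq. (2),

$$
H=A+\frac{P^2}{2m}+mgZ\,(1+R), \tag{11}
$$

where $Z$ is the height above the point of release. The matrix $A$ and the parameters $\alpha$, $r$ now refer to that point. We have omitted the universal time dilation, which by itself causes no differential acceleration [4,13].

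Write $R=\bar R+d\,\sigma_z+R_o$, where $\bar R$ is a number and $R_o$ is off-diagonal. Then

$$
|d|=|\alpha|\,\frac{\delta}{2mc^2},\qquad \rho\equiv\|R^\circ\|=\sqrt{d^2+|r|^2}.
$$

Let the wave packet $\psi$ be smooth and rapidly decreasing. Let $L$ bound its root-mean-square distance $\|Z\psi(t)\|$ during the fall. In the Heisenberg picture the mean acceleration is

$$
\bar a=\frac{P(T)-P(0)}{mT}=-g\left[1+\bar R+\frac1T\int_0^T\big(d\,\sigma_z(t)+R_o(t)\big)\,dt\right].
$$

We integrate by parts, as in proofs of the adiabatic theorem. Define the off-diagonal matrix $X_{jk}=-i\hbar R_{jk}/(E_j-E_k)$, whose norm is $\hbar|r|/\delta$. Equation (11) gives

$$
\dot X=R_o+\frac{i}{\hbar}\,mgZ\,[R,X],\qquad \|[R,X]\|\le2\rho\|X\| .
$$

Integrating over the fall, we find

$$
\left\|\frac1T\int_0^TR_o(t)\,\psi\,dt\right\|\le\eta\equiv\frac{2\hbar|r|}{\delta\,T}+\frac{2\rho\,|r|\,mgL}{\delta}.
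$$

The standard deviation of an observable $O$ is $\min_x\|(O-x)\psi\|$, taken over real $x$, and it obeys the triangle inequality. Since $\|\sigma_z(t)\|=1$, we have for every internal state

$$
\frac{\Delta\bar a}{g}\le|\alpha|\,\frac{\delta}{2mc^2}+\eta . \tag{12}
$$

For a flavor state there is also a two-sided estimate. The initial spread of $\sigma_z$ is $|\sin2\xi|$, and $\dot\sigma_z=(i/\hbar)\,mgZ\,[R_o,\sigma_z]$. Hence $\|(\sigma_z(t)-\sigma_z(0))\psi\|\le2|r|\,mgLt/\hbar$. Averaging over $t$ gives

$$
\left|\frac{\Delta\bar a}{g}-|\alpha|\,|\sin2\xi|\,\frac{\delta}{2mc^2}\right|\le\eta+|d|\,\frac{|r|\,mgLT}{\hbar}. \tag{13}
$$

The prediction (1) is thus the case $|\alpha|=1$ of a more general law. It requires internal energy to weigh either nothing or twice its usual amount. An off-diagonal element cannot supply the effect instead unless $\eta$ is large, and we shall now see that it is not.

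## IV. Limits on Quantum Violations: The Earth's Orbit and Existing Clocks

The eccentricity $e=0.0167$ of the Earth's orbit carries every laboratory through a range of potentials:

$$
u=-u_\odot s,\qquad u_\odot=1.65\times10^{-10},\qquad s=\cos\theta+e\cos2\theta+O(e^2).
$$

The mean anomaly is $\theta=2\pi(t-t_0)/(365.26\ {\rm d})$, with $t_0$ at the modified Julian date (MJD) 58121.7. The usual annual searches measure differences of $\alpha$. We need the coefficient of $s^2$.

Below, each input is taken at two standard errors and the resulting bounds are added linearly. The calculations are weighted averages and arithmetic on published numbers.

**Cesium against Strontium.** Table II of Schwarz et al. [14] lists 28 measurements of the $^{87}$Sr clock frequency against the Cesium fountain CSF2. We group them by date alone, into $s>0.85$, $|s|<0.5$ and $s<-0.85$. The six remaining dates carry little information about curvature. With inverse-variance weights, and with $f$ the frequency less 429 228 004 229 873 Hz, we obtain:

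| Group | MJD | $\langle f\rangle$ (Hz) | $\langle s\rangle$ | $\langle s^2\rangle$ |
|---|---|---|---|---|
| Perihelion | 57772, 57779, 57786, 58505, 58508, 58513 | 0.107(66) | 0.932 | 0.870 |
| Middle | 57870, 58003, 58232, 58396, 58402, 58409, 58416, 58750, 58766, 58771 | 0.068(56) | −0.160 | 0.089 |
| Aphelion | 58283, 58289, 58304, 58661, 58668, 58675 | 0.019(52) | −0.964 | 0.929 |

Equation (10) predicts $f=c_0+c_1s+c_2s^2$, where

$$
c_1=\nu_{\rm Sr}\,u_\odot(\alpha_{\rm Cs}-\alpha_{\rm Sr}),\qquad c_2=\nu_{\rm Sr}\,u_\odot^2(\kappa_{\rm Sr}-\kappa_{\rm Cs}).
$$

As in Eq. (6), one combination of the three rows removes $c_0$ and $c_1$:

$$
0.424\langle f\rangle_P+0.576\langle f\rangle_A-\langle f\rangle_M=0.815\,c_2=-0.011(69)\ {\rm Hz}.
$$

The two outer rows give $c_1=0.046(45)$ Hz. Therefore

$$
\kappa_{\rm Cs}-\kappa_{\rm Sr}=(1.2\pm7.3)\times10^3,\qquad |\alpha_{\rm Cs}-\alpha_{\rm Sr}|<2\times10^{-6}. \tag{14}
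$$

So $|\kappa_{\rm Cs}-\kappa_{\rm Sr}|<1.6\times10^4$, and Eq. (9) yields

$$
\boxed{\ |r_{\rm Cs}|^2<(2.8\times10^{-14})^2+\big(1.41\times10^{-5}\,|r_{\rm Sr}|\big)^2\ } \tag{15}
$$

We have treated the errors as uncorrelated, as Ref. [14] does in its annual fit. A constant systematic offset cancels. Even if the fountain's whole systematic uncertainty of about $1.7\times10^{-16}$ followed the seasons in the least favorable way, the first number in Eq. (15) would grow only by a factor of about 1.4.

**Rubidium and Cesium against Hydrogen.** The term $\kappa u^2$ has a semiannual amplitude $\kappa u_\odot^2/2$, in phase with perihelion. Tobar et al. [15] fitted both the annual and the semiannual harmonics to fountain–maser comparisons. Their annual in-phase amplitudes are $5.9(7.9)\times10^{-16}$ for Cs/H and $1.0(2.1)\times10^{-15}$ for Rb/H. They report that both semiannual in-phase amplitudes lie within two standard errors of zero.

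Those standard errors are given only graphically, and we have not extracted them. *We assume that they do not exceed the annual ones.* This is the expected ordering when the noise is white or grows toward low frequencies.

Allowing two standard errors for the fitted value and two more for its uncertainty bounds the amplitudes by $3.2\times10^{-15}$ and $8.4\times10^{-15}$. Including the $O(e)$ mixing of the two harmonics, we get

$$
|\kappa_{\rm Cs}-\kappa_{\rm H}|<2.4\times10^5,\qquad
|\kappa_{\rm Rb}-\kappa_{\rm H}|<6.3\times10^5,\qquad
|\alpha_{\rm Cs}-\alpha_{\rm H}|<1.4\times10^{-5}. \tag{16}
$$

**Excluding a cancellation.** Comparisons at one site would miss a curvature common to all four species. Two absolute redshift tests close this gap. Each measures the slope

$$
q(u)=y'(u)=\alpha+2\kappa u
$$

at a mean potential within the range that it samples. Hydrogen masers on the eccentric Galileo satellites [16], and Strontium clocks on the Tokyo Skytree [17], gave

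$$
q_{\rm H}(u_G)=(0.19\pm2.48)\times10^{-5},\qquad q_{\rm Sr}(u_T)=(1.4\pm9.1)\times10^{-5}.
$$

On the ground, $|u_T|\le1.7\times10^{-10}$ in any season. The satellites stay more than 23,000 km from the Earth's center, which raises $u$ by at least $5.0\times10^{-10}$. Thus $u_G\ge3.3\times10^{-10}$ and $u_G-u_T\ge1.6\times10^{-10}$, whatever the dates of the measurements.

Equations (14) and (16) give $|q_{\rm H}(u_T)-q_{\rm Sr}(u_T)|<1.1\times10^{-4}$. Consequently

$$
2\kappa_{\rm H}(u_G-u_T)=q_{\rm H}(u_G)-q_{\rm H}(u_T)<(5.2+16.8+11)\times10^{-5},
$$

and $\kappa_{\rm H}<1.1\times10^6$. Substituting this in Eqs. (14) and (16), and using $|r|=\sqrt{\kappa/2}\;\delta/mc^2$, we obtain limits that hold with all four species violating the principle at once:

| Clock pair | $\delta/mc^2$ | Limit on $\kappa$ | Limit on $\lvert r\rvert$ |
|---|---|---|---|
| $^1$H, hyperfine | $6.26\times10^{-15}$ | $1.1\times10^6$ | $4.7\times10^{-12}$ |
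| $^{87}$Rb, hyperfine | $3.49\times10^{-16}$ | $1.8\times10^6$ | $\mathbf{3.4\times10^{-13}}$ |
| $^{133}$Cs, hyperfine | $3.07\times10^{-16}$ | $1.4\times10^6$ | $2.6\times10^{-13}$ |
| $^{87}$Sr, optical | $2.19\times10^{-11}$ | $1.4\times10^6$ | $1.9\times10^{-8}$ |

The Rubidium entry concerns the same two states and the same Hamiltonian as Eq. (3). It is smaller by a factor of about $1.5\times10^5$.

The assumption made above has little effect on this conclusion. Semiannual errors ten times larger would still give $|r_{\rm Rb}|<8\times10^{-13}$. Equation (15) does not use the assumption at all.

**The spread of flavor states.** At any season on the ground,

$$
|q_{\rm Sr}|<1.96\times10^{-4}+2(1.4\times10^6)(3.4\times10^{-10})<1.15\times10^{-3}.
$$

By Eq. (14), $q_{\rm Cs}$ differs from $q_{\rm Sr}$ by less than $10^{-5}$. This local slope is the $\alpha$ of Section III.

For $T\ge0.1$ s and $L\le1$ m, the tabulated limits give $\eta<10^{-22}$ for Cesium and $\eta<4\times10^{-21}$ for Strontium. Equation (12) then yields, for every superposition of the clock states,

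$$
\left(\frac{\Delta\bar a}{g}\right)_{\rm Cs}<1.9\times10^{-19},\qquad
\left(\frac{\Delta\bar a}{g}\right)_{\rm Sr}<1.4\times10^{-14}. \tag{17}
$$

At $\xi=\pi/4$, Eq. (1) predicts $1.5\times10^{-16}$ and $1.1\times10^{-11}$ respectively. The Strontium pair, with $\delta=1.8$ eV, lies in the electron-volt range that Ref. [3] suggested exploring. In both cases the predicted spread is at least 800 times what the data allow.

## V. Concluding Remarks

In the mass-operator test theory, the quantum part of the equivalence principle is accessible to spectroscopy. An off-diagonal gravitational mass bends the energy levels as the potential changes, and Eq. (6) converts that bending into the norm of the violation. Equations (6), (7), (12) and (13) are rigorous consequences of the Hamiltonians (5) and (11).

The numerical limits are indirect, and they rest on three physical premises:

1. They use local Lorentz invariance and a violation confined to the clock pair, as in Ref. [5]. Couplings to higher levels are covered by the estimate at the end of Section II.
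2. The same $R$ must multiply the solar and terrestrial potentials, as it does in Eq. (2). A new force of range much shorter than an astronomical unit would escape our analysis.
3. The violation must arise from a Hamiltonian. Equation (17) does not address a spread produced by non-unitary dynamics.

Direct experiments on superpositions therefore keep their value. Any signal that they find above our limits would show that one of these premises fails.

The limits can probably be improved without new apparatus. The Rb/Cs fountain record of Ref. [18] has an annual amplitude error of $1.7\times10^{-16}$. A semiannual fit of the same quality would be sensitive to $|r_{\rm Rb}|$ of a few times $10^{-14}$.
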